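\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\IR}{\mathbb R}
\newcommand{\II}{\mathbb I}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\cbox}{\operatornamewithlimits{\boxdot}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Direct limits of ANR-groups and LF-spaces]{Local contractibility detects LF-manifolds\\ among direct limits of Polish ANR-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a topological group carrying the strong topology with respect to a tower of Polish ANR-groups is (locally) homeomorphic to an LF-space if and only if it is (locally) contractible. Nothing is assumed about the quotient spaces of the tower. An abelian example shows that local contractibility is not automatic. We also prove the conjecture of Banakh and Repov\v s that a small box-product is homeomorphic to (an open subset of) an LF-space whenever its finite subproducts are homeomorphic to (open subsets of) Hilbert spaces.
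\end{abstract}
\maketitle

\section{Introduction}

By the solution of Hilbert's fifth problem, a locally compact group is a Euclidean manifold exactly when it is locally contractible. The infinite-dimensional counterpart of this fact was found in \cite{DT}.

\begin{theorem}[Dobrowolski--Toru\'nczyk]\label{t:DT}
Every Polish ANR-group is locally homeomorphic to a separable Hilbert space, of finite or infinite dimension. If it is contractible, then it is homeomorphic to that space.
\end{theorem}

This paper is concerned with the next class of model spaces. An {\em LF-space} is the locally convex direct limit of an increasing sequence of Fr\'echet spaces. According to Mankiewicz \cite{Man}, a non-metrizable separable LF-space is homeomorphic either to $\IR^\infty=\bigoplus_{n\in\w}\IR$ or to $l_2\times\IR^\infty$. The {\em small box-product} $\cbox_{n\in\w}C_n$ of pointed spaces consists of the sequences which eventually equal the base point, and carries the box topology. A countable direct sum of Hilbert spaces is the small box-product of its summands.

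Following \cite{BMRSY}, we say that a topological group $G$ {\em carries the strong topology} with respect to a tower of subgroups $G_0\subset G_1\subset\cdots$ if $G=\bigcup_nG_n$ and $\bigcup_nU_0\cdots U_n$ is a neighborhood of the neutral element $e$ whenever each $U_n$ is a neighborhood of $e$ in $G_n$. The tower is ({\em locally}) {\em topologically complemented} if each $G_n$ is closed in $G_{n+1}$ and $G_{n+1}\to G_{n+1}/G_n$ is a (locally) trivial bundle. The following criterion \cite[Theorem 1.6]{BMRSY} has been used to identify homeomorphism and diffeomorphism groups in \cite{BMSY2} and \cite{BY}.

\begin{theorem}[Banakh--Mine--Repov\v s--Sakai--Yagasaki]\label{t:old}
Let $G$ carry the strong topology with respect to a locally topologically complemented tower of groups $G_n$ which are (locally) homeomorphic to Hilbert spaces. Suppose that, for infinitely many $n$, the space $G_{n+1}/G_n$ is not discrete and all its $Z$-points are strong $Z$-points. Then $G$ is (locally) homeomorphic to an LF-space.
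\end{theorem}

Our main result replaces the complementation and the $Z$-point hypothesis, for separable groups, by a condition which is also necessary.

\begin{theorem}\label{t:main}
A topological group $G$ carrying the strong topology with respect to a tower of Polish ANR-groups $(G_n)_{n\in\w}$ is (locally) homeomorphic to an LF-space if and only if it is (locally) contractible.

Moreover, let $G$ be locally contractible and let $G_n$ be non-open in $G_{n+1}$ for infinitely many $n$. Then $G$ is homeomorphic to an open subset of $\IR^\infty$ if all $G_n$ are locally compact, and to an open subset of $l_2\times\IR^\infty$ otherwise.
\end{theorem}

Homotopy equivalent open subsets of $l_2\times\IR^\infty$ are homeomorphic \cite{MS}, so in the last case the homotopy type of $G$ determines its topological type. The group $G$ is locally contractible if the tower is locally topologically complemented and, more generally, if the multiplication map $\cbox_nG_n\to G$ has a local section at $e$; see \cite[\S2]{BMSY}. It is contractible if it is a linear topological space, locally convex or not.

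One might hope that $G$ is always locally contractible. This is false.

\begin{theorem}\label{t:ex}
\begin{enumerate}
\item There are an abelian topological group $\Gamma$ and a closed subgroup $\Delta$, both homeomorphic to $l_2$, such that $\Gamma/\Delta$ is not locally contractible.
\item There is an abelian group which carries the strong topology with respect to a tower of groups homeomorphic to $l_2$ and is not locally contractible.
\end{enumerate}
\end{theorem}

Statement (1) answers in the negative Problem 2.6 of \cite{BRH}, which asks whether the quotient of a Polish ANR-group by a closed ANR-subgroup is a manifold modeled on a Hilbert space or the Hilbert cube. It also shows that in \cite[Theorem 1.10]{BMRSY} the quotient has to be assumed to be an ANR. This assumption is made in \cite[Corollary 2.2]{BRH} and holds in the applications given in \cite{BMRSY}.

The $Z$-points enter Theorem~\ref{t:old} through a theorem of Banakh and Repov\v s on small box-products \cite[Theorem 1.5]{BRLF}. They conjectured that this restriction is unnecessary \cite[Conjecture 1.4]{BRLF}. We confirm the conjecture for spaces of arbitrary density.

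\begin{theorem}\label{t:box}
Let $C_n$, $n\in\w$, be pointed spaces such that each product $C_0\times\dots\times C_n$ is homeomorphic to (an open subset of) a Hilbert space. Then $\cbox_{n\in\w}C_n$ is homeomorphic to (an open subset of) an LF-space.
\end{theorem}

Thus the hypothesis on the quotient spaces can be deleted from both parts of \cite[Theorem 1.6]{BMRSY}, without assuming separability.

\begin{corollary}\label{c:gr}
Let $G$ carry the strong topology with respect to a tower $(G_n)_{n\in\w}$.
\begin{enumerate}
\item If the tower is topologically complemented and each $G_n$ is homeomorphic to (an open subset of) a Hilbert space, then $G$ is homeomorphic to (an open subset of) an LF-space.
\item If the tower is locally topologically complemented and each $G_n$ is (locally) homeomorphic to a Hilbert space, then $G$ is (locally) homeomorphic to an LF-space.
\end{enumerate}
\end{corollary}

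We do not decide whether the quotients have the $Z$-point property \cite[Problem 1.7]{BMRSY}; the proofs avoid this question. Our general position argument for groups uses separability, and the following case is left open.

\begin{problem}
Does the first statement of Theorem~\ref{t:main} hold for towers of non-separable Hilbert manifold groups?
\end{problem}

Theorems~\ref{t:main} and \ref{t:box} are both derived from Theorem~\ref{t:stab}, an infinite repetition argument in the spirit of Mazur's swindle and of Toru\'nczyk's factor theorem \cite{Tor74}. Sections~\ref{s:g} and \ref{s:abs} are devoted to that theorem. Its hypotheses are checked for small box-products in Section~\ref{s:box} and for groups in Sections~\ref{s:ext} and \ref{s:gp}. The last two sections contain the proofs of Theorems~\ref{t:main} and \ref{t:ex}.

\section{Gauged spaces}\label{s:g}

Maps are continuous and $\II=[0,1]$. All limits are limits of nets. The phrase ``$P$ as $Q$'' means that every net satisfying $Q$ satisfies $P$. Parameters such as $t\in\II$ may vary along the net, so such statements are uniform in them.

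A {\em gauged space} is a set $X$ with a metric $d$ and $1$-Lipschitz functions $\phi_j:X\to[0,\infty)$, $j\in\w$, only finitely many of which are non-zero at each point. We give $X$ the weakest topology for which the identity $X\to(X,d)$ and the {\em gauge} $\phi=(\phi_j):X\to\IR^\infty$ are continuous. Subsets of gauged spaces are gauged. So are finite products (add the metrics and the gauges) and metric spaces (with zero gauge). A gauged space embeds in the product of a metric space and $\IR^\infty$, hence it is stratifiable. Therefore it is hereditarily paracompact and perfectly normal, and maps from its closed subsets to Banach spaces extend over it \cite{Bor}.

Put $X_n=\{x:\phi_j(x)=0\text{ for all }j\ge n\}$. A {\em uniform neighborhood} of $X_n$ is a set containing $\{x:\phi_j(x)<\delta_j\text{ for all }j\ge n\}$ for some numbers $\delta_j>0$. We write $x\to X_n$ if the net $x$ eventually lies in every uniform neighborhood of $X_n$. The following facts are immediate.
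\begin{itemize}
\item[(G1)] $x\to x_0$ if and only if $d(x,x_0)\to0$ and $x\to X_n$ for some $n$.
\item[(G2)] If $x\to X_n$, $y\to X_m$ and $d(x,y)\to0$, then $y\to X_n$.
\item[(G3)] If $O_k$ is a uniform neighborhood of $X_{n(k)}$ and $n\le n(k)\to\infty$, then $\bigcap_kO_k$ is a uniform neighborhood of $X_n$.
\end{itemize}

A function $f:X\to Y$ of gauged spaces is {\em tame} if for every $n$ there is $m$ such that $f(x)\to Y_m$ as $x\to X_n$. By (G1), a tame function which is continuous into $(Y,d)$ is continuous. A {\em tame embedding} is a closed embedding $f$ such that both $f$ and $f^{-1}$ are tame. A {\em tame deformation of $X$ onto $A$} is a tame homotopy $K_t:X\to X$ with $K_0=\id$, $K_1(X)=A$ and $K_t|A=\id$. We call $X$ a {\em tame ANE} if every tame map into $X$ from a closed subset of a gauged space has a tame extension to a neighborhood of that subset. Finite products and tame neighborhood retracts of tame ANE's are tame ANE's.

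Fix infinite cardinals $\kappa_0\le\kappa_1\le\cdots$ and put $B_j=l_2(\kappa_j)$. The LF-space $F=\bigoplus_jB_j$ is gauged by the norm $\|v\|=\sum_j\|v_j\|$ and the functions $\phi_j(v)=\|v_j\|$. We gauge $\IR^\infty$ in the same way. The spaces $F\times F$ and $F\times\IR$ are tamely isomorphic to $F$, and $\bigoplus_{n\in\w}F$ is homeomorphic to $F$. A gauged space is {\em of type $F$} if it has a tame embedding into $F$.

A {\em control} on $Z$ is a map $\sigma:Z\to\IR^\infty$ with non-negative coordinates. A homotopy $h:Z\times\II\to X$ is {\em $\sigma$-small} if $\diam h(\{z\}\times\II)\to0$ as $\sigma(z)\to0$.

\begin{lemma}\label{l:cut}
Let $C$ be closed in a gauged space $Z$, let $\sigma$ be a control, and let $\alpha:Z\to[0,\infty)$ be a map. There is a map $\chi:\{\alpha>0\}\to\II$, equal to $1$ at the points of $C$, such that if $\chi(z)>0$, then $\alpha(z)\le2\alpha(c)$ and $\sigma(c)\le2\sigma(z)$ (coordinatewise) for some $c\in C$.
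\end{lemma}

\begin{proof}
For $c\in C$ with $\alpha(c)>0$ the two inequalities hold on a neighborhood of $c$, because $\sigma(c)$ has finite support. Take a Urysohn function supported in the union of these neighborhoods.
\end{proof}

\begin{lemma}\label{l:tietze}
A tame map $f$ from a closed subset $C$ of a gauged space $Z$ into $F$ or $\IR^\infty$ has a tame extension to $Z$.
\end{lemma}

\begin{proof}
Extend each coordinate $f_j$ to a map $g_j$ on $Z$. Multiply $g_j$ by the function $\chi$ which Lemma~\ref{l:cut} gives for $\alpha=\|g_j\|$ and $\sigma=\phi$. Each non-zero value of the product at a point $z$ has norm at most $2\|f_j(c)\|$ for some $c\in C$ with $\phi(c)\le2\phi(z)$. So the resulting function is tame. Being also coordinatewise continuous, it is continuous.
\end{proof}

\begin{lemma}\label{l:hep}
Let $X$ be a tame ANE, $C\subset Z$ closed, $\sigma$ a control on $Z$, and $f:Z\to X$ a tame map. Every tame $\sigma$-small homotopy of $f|C$ extends to a tame $\sigma$-small homotopy of $f$.
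\end{lemma}

\begin{proof}
Borsuk's usual argument gives a tame extension $k:Z\times\II\to X$ with $k_0=f$. Apply Lemma~\ref{l:cut} to $\alpha(z)=\diam k(\{z\}\times\II)$ and take $k(z,\chi(z)t)$. At the points where $\alpha=0$ the value of $\chi$ is irrelevant, and continuity follows from the compactness of $\II$.
\end{proof}

The next lemma is a controlled form of the classical passage from deformation retracts to strong ones; cf.\ \cite[1.4.11]{Sp}.

\begin{lemma}\label{l:fox}
Let $j:B\to W$ be a tame embedding of tame ANE's. Let the control $\sigma$ on $W$ be either $(\phi_i)_{i\ge l}$ or a single $1$-Lipschitz function. Suppose that there are a tame map $p:W\to B$ and tame homotopies $H:\id_W\simeq jp$ and $L:pj\simeq\id_B$ such that $H$ is $\sigma$-small and $jL$ is $\sigma j$-small. Then there is a $\sigma$-small tame deformation of $W$ onto $j(B)$.
\end{lemma}

\begin{proof}
Identify $B$ with $j(B)$. By Lemma~\ref{l:hep}, $L$ extends to a $\sigma$-small homotopy from $p$ to a retraction $R:W\to B$. Concatenation gives a $\sigma$-small tame homotopy $H':\id\simeq R$. Note that $\sigma(Rw)\to0$ as $\sigma(w)\to0$; for the first kind of control this is (G2). Deform the restriction of $H'$ to $(W\times\{0,1\})\cup(B\times\II)$, with parameter $s$, by
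$$(w,0)\mapsto w,\qquad(w,1)\mapsto H'(Rw,1-s),\qquad(b,t)\mapsto H'(b,(1-s)t).$$
This homotopy is tame and $\sigma$-small. Extend it over $W\times\II$ by Lemma~\ref{l:hep}. Its end is the required deformation.
\end{proof}

\begin{lemma}\label{l:graph}
Let $K$ be a tame deformation of a space $B$ of type $F$ onto $A$, let $r=K_1$, and let $\rho\ge d$ be a continuous metric on $B$. There is a tame map $v:B\to F$ with $v|A=0$ such that $(r,v):B\to A\times F$ is a tame embedding and
\begin{equation}\label{e:v}
\|v(b)\|\to0\iff\rho(b,K_{t_1}\cdots K_{t_i}b)\to0\text{ uniformly in }t_1,\dots,t_i\text{, for every }i.
\end{equation}
In particular, $\|v(b)\|\to0$ implies $\|v(K_tb)\|\to0$.
\end{lemma}

\begin{proof}
Put
$$\nu(b)=\sum_{i\ge1}2^{-i}\max_{t_1,\dots,t_i}\min\{1,\rho(b,K_{t_1}\cdots K_{t_i}b)\}.$$
Each $B_j$ embeds as a closed subset of its unit ball with $0\mapsto0$. Hence there is a closed embedding $\iota:B\to F$ which is a tame map and has $\|\iota_j\|\le1$ for all $j$. Using $B_j\oplus\IR^2\cong B_j$, define
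$$v_j=2^{-j}\big(\nu\iota_j,\ \min\{\nu,\phi_j\},\ \nu_j\big),\quad\text{where $\nu_0=\nu$ and $\nu_j=0$ for $j>0$}.$$
Then $v$ is a tame map and $\nu\le\|v\|\le6\nu$, which gives (\ref{e:v}).

Since $\min\{1,d(b,rb)\}\le2\nu(b)$, we have $\phi_j(b)\le\phi_j(rb)+2^{j+1}\|v_j(b)\|$ whenever the last term is less than $1$. So $(r,v)\to(A\times F)_n$ implies $b\to B_n$. Suppose that $(rb,v(b))$ converges. If $\lim\nu(b)>0$, then $\iota(b)$ converges, and so does $b$. If $\lim\nu(b)=0$, then $b\to\lim rb$ by (G1). Thus every net with convergent image converges, and $(r,v)$ is a closed embedding.
\end{proof}

\section{Spaces absorbing an LF-space}\label{s:abs}

\begin{definition}
A gauged space $X$ {\em absorbs} $F$ if for every $l\ge1$ there is a tame homotopy $\e^t:X\times F\to X$ from the projection to a tame embedding $\e$ such that
\begin{itemize}
\item[(A1)] $d(\e^t(x,u),x)\to0$ as $x\to X_l$ and $u\to0$;
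\item[(A2)] if $\e(x,u)\to X_l$, then $x\to X_l$ and $u\to0$.
\end{itemize}
\end{definition}

If $X$ absorbs $F$, then so does $X'\times X$ for every gauged space $X'$.

\begin{theorem}\label{t:stab}
Let $X$ be a tame ANE of type $F$ which absorbs $F$. If there is a tame deformation of $X$ onto $A$, then $X$ is homeomorphic to $A\times F$. In particular, $X$ is homeomorphic to $X\times F$.
\end{theorem}

Call $A\subset X$ {\em $k$-regular} if there is a tame deformation of $X$ onto $A$ whose tracks have diameter tending to $0$ as $x\to X_k$. Then $X_k\subset A$. We allow $k=-1$, in which case conditions involving $X_k$ are void.

\begin{lemma}\label{l:step}
Let $X$ be as in Theorem~\ref{t:stab}, let $A$ be $k$-regular, and let $l>\max\{k,0\}$. There is a tame embedding $f:A\times F\to X$ such that
\begin{enumerate}
\item $d(f(a,v),a)\to0$ as $a\to X_l$ and $v\to0$;
\item if $f(a,v)\to X_k$, then $v\to0$ and $d(f(a,v),a)\to0$;
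\item $f(A\times F)$ is $l$-regular.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ witness that $A$ is $k$-regular, let $r=K_1$, and let $W=A\times F$. This is a tame ANE of type $F$; we write its points as $z=(a,v)$. Lemma~\ref{l:graph} with $\rho=d$ gives a tame embedding $g=(r,\bar v):X\to W$.

Apply Lemma~\ref{l:fox} to $g$, the map $p(a,v)=a$ and the control $\|v\|$. The homotopy $H$ is $(a,(1-t)v)$, and $L$ is $K$ reversed. The tracks $(rK_tx,\bar v(K_tx))$ of $gL$ are small as $\|\bar v(x)\|\to0$, by (\ref{e:v}). We obtain a tame deformation $K'$ of $W$ onto $g(X)$ with small tracks as $\|v\|\to0$. Put $R=g^{-1}K_1':W\to X$. As $\|v\|\to0$, the point $gRz=(rRz,\bar v(Rz))$ is close to $(a,v)$. Hence $\|\bar v(Rz)\|\to0$, and (\ref{e:v}) gives
\begin{equation}\label{e:R}
d(R(a,v),a)\to0\quad\text{as }\|v\|\to0.
\end{equation}

Next apply Lemma~\ref{l:graph} to $K'$ and the metric $\rho(z,z')=d(z,z')+d(Rz,Rz')$. We get a map $u:W\to F$, vanishing on $g(X)$, such that $(R,u):W\to X\times F$ is a tame embedding. As $\|v\|\to0$, every iterate $K'_{t_1}\cdots K'_{t_i}z$ is close to $z$, so by (\ref{e:R}) its image under $R$ is close to $a$. Therefore
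\begin{equation}\label{e:u}
\|u(a,v)\|\to0\quad\text{as }\|v\|\to0.
\end{equation}
Take $\e^t$ for the number $l$ and define $f=\e\circ(R,u)$. Then $fg=\e(\cdot,0)$.

(1) If $a\to X_l$ and $v\to0$, then $Rz\to X_l$ and $u(z)\to0$, by (\ref{e:R}), (\ref{e:u}), tameness and (G2). It remains to use (A1).

Before proving (2) and (3), observe that by (A2) and (A1),
\begin{equation}\label{e:f}
fz\to X_l\quad\text{implies}\quad Rz\to X_l,\quad u(z)\to0,\quad d(fz,Rz)\to0.
\end{equation}

(2) If $fz\to X_k$, then $Rz\to X_k$ by (\ref{e:f}) and (G2). All iterates of $K$ move $Rz$ by amounts tending to $0$, so $\|\bar v(Rz)\|\to0$ and $d(rRz,Rz)\to0$. Since $u(z)\to0$, we also have $d(z,gRz)\to0$. Hence $\|v\|\to0$ and $d(a,fz)\to0$. As $f^{-1}$ is tame, $v\to0$.

(3) We apply Lemma~\ref{l:fox} to $f$, the map $p=g$ and the control $(\phi_i)_{i\ge l}$. For $H$ take $\e^t(\cdot,0)$, which is small by (A1). The homotopy $L$ leads from $gfz$ to $gRz$ through the points $g\e^t(Rz,u(z))$, and then to $z$ through the points $K'_tz$. Let $fz\to X_l$. The image under $f$ of the first part consists of the points $\e(\e^t(Rz,u(z)),0)$. These are close to $Rz$ by (\ref{e:f}) and two applications of (A1). For the second part, (\ref{e:v}) gives $d(RK'_tz,Rz)\to0$ and $\|u(K'_tz)\|\to0$. Since $f^{-1}$, $K'$, $R$ and $u$ are tame, $RK'_tz\to X_l$ and $u(K'_tz)\to0$. So $fK'_tz$ is close to $Rz$ by (A1).
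\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:stab}]
Let $Y=A\times\bigoplus_{n\in\w}F$, with points $y=(a_0,v_0,v_1,\dots)$. It is homeomorphic to $A\times F$. Its topology is given by the sum metric and the gauge $\phi_j(a_0)+\sum_{i<j}\phi_j(v_i)+\|v_j\|$. Thus $y\to Y_n$ means that $a_0\to X_n$, that $v_i\to F_n$ for $i<n$, and that $(v_i)_{i\ge n}\to0$.

Put $A_0=A$ and $k_0=-1$. We construct $k_n$-regular sets $A_n$ and homeomorphisms $f_n:A_n\times F\to A_{n+1}$, and write $a_{n+1}=f_n(a_n,v_n)$. Once $f_0,\dots,f_{n-1}$ are defined, $a_n$ is a tame function of $y$. Choose $k_{n+1}>\max\{k_n,0\}$ so that $a_n\to X_{k_{n+1}}$ as $y\to Y_n$. Let $f_n$ be given by Lemma~\ref{l:step} with $k=k_n$ and $l=k_{n+1}$.

By (1), $f_n(x,0)=x$ for $x\in A_n\cap X_{k_{n+1}}$. So the sequence $(a_n)$ is eventually constant; let $\Phi(y)$ be its limit. The function $\Phi:Y\to X$ is injective because the $f_n$ are. It is surjective because $X_{k_n}\subset A_n$.

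{\em Continuity of $\Phi$.} By (1), $d(a_{m+1},a_m)\to0$ as $y\to Y_m$. By (G3), it follows that $d(\Phi(y),a_n)\to0$ as $y\to Y_n$. Hence $\Phi$ is continuous into $(X,d)$. For $k_{m+1}\le j<k_{m+2}$ we have $\phi_j(\Phi(y))\le\phi_j(a_m)+d(a_m,\Phi(y))\to0$ as $y\to Y_m$. By (G3) again, $\Phi$ is tame, and so it is continuous.

\begin{claim}\label{cl:inv}
Let $x=\Phi(y)$ and $n\ge1$. As $x\to X_{k_n}$, we have $a_{n+1}\to X_{k_n}$ and $d(a_{n+1},x)\to0$.
\end{claim}

\begin{proof}
Fix $\eta>0$ and positive numbers $\delta^n_j$, $j\ge k_n$. For numbers $\delta^m_j$, $j\ge k_m$, write $O_m=\{x':\phi_j(x')<\delta^m_j\text{ for all }j\ge k_m\}$. For $m>n$ put, inductively,
$$\eta_m=2^{-m-1}\min\big(\{\eta\}\cup\{\delta^i_j:n\le i<m,\ k_i\le j<k_{i+1}\}\big).$$
By (2), tameness and (G2), we can choose the numbers $\delta^m_j$ so that $a_{m+1}\in O_m$ implies $d(a_m,a_{m+1})<\eta_m$ and $\phi_j(a_m)<\delta_j^{m-1}$ for all $j\ge k_m$.

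Suppose that $\phi_j(x)<\delta^m_j/2$ whenever $m\ge n$ and $k_m\le j<k_{m+1}$. We show by downward induction that $a_{m+1}\in O_m$ for all $m\ge n$. For large $m$ we have $a_{m+1}=x\in X_{k_m}$. If the statement holds for all larger indices, then $d(a_{m+1},x)\le\sum_{i>m}\eta_i$. This gives $\phi_j(a_{m+1})<\delta^m_j$ for $k_m\le j<k_{m+1}$. For $j\ge k_{m+1}$ the same inequality follows from $a_{m+2}\in O_{m+1}$. In particular, $a_{n+1}\in O_n$ and $d(a_{n+1},x)<\eta$.
\end{proof}

{\em Continuity of $\Phi^{-1}$.} Let $x\to x_0\in X_{k_n}$, where $n\ge1$. Claim~\ref{cl:inv} and (2) give $a_n\to x_0$. They also give $v_m\to0$ as $x\to X_{k_m}$, so $(v_m)_{m\ge n}\to0$ by (G3). Since $(a_0,v_0,\dots,v_{n-1})\mapsto a_n$ is a homeomorphism onto $A_n$, we conclude that $y\to\Phi^{-1}(x_0)$.
\end{proof}

\section{Small box-products}\label{s:box}

We use the following facts about Hilbert manifolds, for which see \cite{Tor74}, \cite{Tor81}, \cite{Tor85} and \cite{Sak}. Here $\kappa$ is infinite, $M$ is an $l_2(\kappa)$-manifold, and $P$ is a completely metrizable space of density at most $\kappa$.
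\begin{itemize}
\item[(H1)] If $P$ is an ANR (an AR), then $P\times l_2(\kappa)$ is homeomorphic to an open subset of $l_2(\kappa)$ (to $l_2(\kappa)$). If $M$ is connected, it is homeomorphic to an open subset of $l_2(\kappa)$.
\item[(H2)] A map $P\to M$ which is a $Z$-embedding on a closed set $P_0$ can be deformed rel $P_0$ to a $Z$-embedding, by a homotopy limited by any given open cover of $M$.
\item[(H3)] In the limitation topology, $C(P,M)$ is a Baire space and the closed embeddings form a dense $G_\delta$-set. If $\kappa=\w$, then the maps whose image has $\sigma$-compact closure are dense, and closed $\sigma$-compact subsets of $M$ are strong $Z$-sets.
\end{itemize}

\begin{proposition}\label{p:box}
Let $C_j\subset B_j$ be closed ANR's containing $0$ as a non-isolated point, such that each $P_m=C_0\times\dots\times C_m$ is an $l_2(\kappa_m)$-manifold. Then $X=\cbox_jC_j\subset F$ is a tame ANE which absorbs $F$. In particular, $F$ absorbs $F$.
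\end{proposition}

\begin{proof}
Neighborhood retractions $r_j$ onto the sets $C_j$ combine to a tame neighborhood retraction onto $X$. So $X$ is a tame ANE by Lemma~\ref{l:tietze}.

Take an arc $\alpha_j$ in $C_j$ starting at $0$, and slow down the parameter $t$ in the expression $r_j\big(x+\alpha_j(\max\{0,t-\|x\|\})\big)$. This gives a map $\gamma_j:C_j\times\II\to C_j$ with $\|\gamma_j(x,t)-x\|\le t$ and $\gamma_j(0,t)\ne0$ for $t>0$.

Fix $l\ge1$. For $z=(x,u)\in Z=X\times F$ put $\sigma=\|u\|+\sum_{j\ge l}\|x_j\|$ and
$$t_j=0\ \ (j<l),\qquad t_l=\min\{1,\sigma\},\qquad t_{j+1}=\min\{1,\|x_j\|+\|u_j\|\}\ \ (j\ge l).$$
Let $y_j=\gamma_j(x_j,t_j)$. Then $y$ is a tame function of $z$, and $\|y-x\|\le2\sigma$. We claim that for $n\ge l$,
\begin{equation}\label{e:push}
y\to X_n\quad\text{implies}\quad(t_j)_{j\ge n}\to0\text{ in }\IR^\infty.
\end{equation}
Given $\eta_j\in(0,1)$, decrease these numbers inductively so that $\|\gamma_j(c,t)\|\ge\eta_{j+1}$ whenever $\|c\|\le\eta_{j+1}$ and $t\ge\eta_j$. If $j\ge n$ is the largest index with $t_j\ge\eta_j$, then $\|x_j\|\le t_{j+1}<\eta_{j+1}$, so $\|y_j\|\ge\eta_{j+1}$. This proves (\ref{e:push}).

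For each $m$ there is a map $\xi_m:P_m\times B_m\times[0,\infty)\to P_m$ with two properties. First, it is homotopic to the projection by a homotopy whose track at $(p,w,\tau)$ has diameter at most $2^{-m-3}\tau$. Second, $(\xi_m,\tau)$ is a closed embedding of $P_m\times B_m\times(0,\infty)$ into $P_m\times(0,\infty)$. To obtain it, apply (H2) on the slabs $2^i\le\tau\le2^{i+1}$, $i\in\mathbb Z$. Work upward and downward from $\tau=1$, keeping fixed the end which has already been treated.

Regard $w_{l-1}=(u_0,\dots,u_{l-1})$ and $w_m=(x_m,u_m)$, $m\ge l$, as points of $B_{l-1}$ and $B_m$. Put $\tau_m=\sum_{j>m}\|y_j\|$ and $y^{l-2}=y$. For $m\ge l-1$, obtain $y^m$ from $y^{m-1}$ by replacing its initial segment $p\in P_m$ with $\xi_m(p,w_m,\tau_m)$. The sequence $y^m$ stabilizes at a point $\e(z)$, and $\|\e(z)-y^{m-1}\|\le\tau_m/4$. Consequently,
$$\tfrac34\tau_m\le\sum_{j>m}\|\e(z)_j\|\le\tfrac54\tau_m\qquad(m\ge l-1).$$
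So for $n\ge l$ we have $\e(z)\to X_n$ if and only if $y\to X_n$. Thus $\e$ is a tame map. By (\ref{e:push}), it satisfies (A2), and $\e(z)\to X_n$ implies $z\to Z_n$. Scaling the numbers $t_j$, and then running the homotopies of all $\xi_m$ simultaneously, gives a tame homotopy satisfying (A1).

Finally, let $\e(z)$ converge to a point of $X_n$, $n\ge l$. Then $\tau_{n-1}\to0$, so $y^{n-2}$ converges. Also $w_m\to0$ for $m\ge n-1$, by (\ref{e:push}). Suppose that $y^m$ converges, where $l-1\le m\le n-2$. Then $\tau_m$ converges. If its limit is positive, then $y^{m-1}$ and $w_m$ converge by the choice of $\xi_m$. If the limit is $0$, then $y^{m-1}$ converges and $y\to X_{m+1}$, so $w_m\to0$ by (\ref{e:push}). By downward induction all coordinates of $z$ converge, and hence $z$ converges. So $\e$ is a closed embedding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:box}]
Put $P_n=C_0\times\dots\times C_n$. If almost all base points are isolated, then for large $N$ the small box-product is the topological sum of $P_N$ and the sets $P_{n+1}\setminus P_n$, $n\ge N$. These are homeomorphic to open subsets of one Hilbert space, and the assertion follows.

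Otherwise, grouping the factors, we may assume that no base point is isolated. If all $P_n$ are finite-dimensional, the factors are locally compact and the assertion is contained in \cite[Theorem 1.5]{BRLF}. In the remaining case we may assume that $P_n$ is homeomorphic to an open subset of $B_n=l_2(\kappa_n)$ with $\kappa_n$ infinite. The space $C_n$ is a retract of $P_n$, so it embeds in $B_n$ as a closed ANR with base point $0$. By Proposition~\ref{p:box} and Theorem~\ref{t:stab}, $\cbox_nC_n$ is homeomorphic to $(\cbox_nC_n)\times F=\cbox_n(C_n\times B_n)$. Now apply (H1) to each factor.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:gr}]
Put $C_0=G_0$ and $C_{n+1}=G_{n+1}/G_n$. By \cite[Theorem 1.4]{BMRSY}, $G$ is (locally) homeomorphic to $\cbox_nC_n$ if the tower is (locally) topologically complemented. So (1) follows from Theorem~\ref{t:box}. The global part of (2) reduces to (1), since a locally topologically complemented tower of contractible ANR-groups is topologically complemented \cite[Proposition 4.2]{BMRSY}.

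For the local part, replace each $C_n$ by a connected open neighborhood of its base point, chosen to be Euclidean if all $G_n$ are Lie groups. If not all $G_n$ are Lie groups, merge finitely many initial factors. By (H1), Theorem~\ref{t:box} applies to the resulting factors, and we conclude by homogeneity.
\end{proof}

We shall also need a factor theorem.

\begin{proposition}\label{p:factor}
If $Y$ is a tame ANE of type $F$, then $Y\times F$ is homeomorphic to an open subset of $F$.
\end{proposition}

\begin{proof}
Regard $Y$ as a closed subset of $F$, and let $r:U\to Y$ be a tame retraction of an open neighborhood. Choose maps $\lambda,\chi:F\to\II$ such that $\lambda^{-1}(0)=Y$, $\chi=1$ on $\{\lambda<1\}$, and $\chi$ is supported in $U$. Put $D(x,s)=x+s\chi(x)(rx-x)$. Send $(x,t)$ to $(D(x,t/\lambda(x)),0)$ if $t<\lambda(x)$, and to $(D(x,1),t-\lambda(x))$ otherwise. This is a tame retraction of the convex set $F\times\II$ onto $X=(F\times\{0\})\cup(Y\times\II)$.

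Hence $X\times F$ is a tame ANE of type $F$ with a tame deformation onto a point. It absorbs $F$ by Proposition~\ref{p:box}. By Theorem~\ref{t:stab} it is homeomorphic to $F$. Its open subset $Y\times(0,1)\times F$ is homeomorphic to $Y\times F$.
\end{proof}

\section{Extending maps into groups with the strong topology}\label{s:ext}

In this section and the next, $G$ is a locally contractible group carrying the strong topology with respect to a tower of Polish ANR-groups $(G_n)_{n\in\w}$, and $F=\bigoplus_{j\in\w}l_2$.

Being separable, $G$ embeds in a product of Polish groups \cite{Gur}. Keeping countably many factors, we obtain a continuous injective homomorphism of $G$ into a Polish group $\hat G$ which embeds each $G_n$ as a closed subgroup. Fix a compatible left-invariant metric $d$ on $\hat G$, and put $|x|=d(x,e)$ and $\phi_j(x)=d(x,G_j)$. The following lemma is a form of the description of uniform direct limits in \cite{BR10}.

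\begin{lemma}\label{l:gauge}
The metric $d$ and the gauge $\phi$ generate the topology of $G$, and $G$ is of type $F$. Moreover, $x\to G_n$ if and only if $x=av$ with $a\in G_n$ and $v\to e$.
\end{lemma}

\begin{proof}
For a positive sequence $\delta=(\delta_j)_{j\ge-1}$ let
$$V_\delta=\{x\in G:|x|<\delta_{-1}\text{ and }\phi_j(x)<\delta_j\text{ for all }j\ge0\}.$$
This set contains $\bigcup_nU_0\cdots U_n$, where $U_j=\{g\in G_j:|g|<2^{-j-1}\min_{i<j}\delta_i\}$. So it is a neighborhood of $e$.

Conversely, let $U$ be a neighborhood of $e$. Choose neighborhoods $U_j$ of $e$ in $G$ with $U_0\cdots U_n\subset U$ for all $n$. Choose a decreasing $\delta$ with $\{g\in G_j:|g|<2\delta_{j-1}\}\subset U_j$. For $x\in V_\delta$ pick $x_j\in G_j$ with $d(x_j,x)<\delta_j$, eventually equal to $x$, and let $x_{-1}=e$. Then $x=\prod_jx_{j-1}^{-1}x_j\in U$.

Left translation by an element of $G_n$ preserves $d$ and all $\phi_j$ with $j\ge n$. This gives the first assertion, and also the last one (choose $a$ with $d(a,x)\le2\phi_n(x)$). Finally, $x\mapsto(x,\phi(x))$ is a closed embedding of $G$ into $\hat G\times\IR^\infty$, because the groups $G_n$ are closed in $\hat G$. So $G$ is of type $F$.
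\end{proof}

Take a contraction $k$ of a neighborhood of $e$ in $G$, with $k_0$ constant and $k_1$ the inclusion. As in \cite[\S2]{BMSY}, replace it by $k(e,t)^{-1}k(g,t)$, and then cut off the time by a Urysohn function. We get a map $c:G\times\II\to G$ with $c(g,0)=c(e,t)=e$, and with $c(g,1)=g$ for $g$ near $e$. Put $\mu(y,x,t)=y\,c(y^{-1}x,t)$.

\begin{lemma}\label{l:mu}
There is a neighborhood $W$ of $e$, with $c(g,1)=g$ for $g\in W$, having the following property. For every $q$ there is $q'$ such that $\mu(y,x,t)\to G_{q'}$ as $y\to G_q$, $x\in G_q$ and $y^{-1}x\in W$.
\end{lemma}

\begin{proof}
Let $\Theta(u,g,t)=u\,c(u^{-1}g,t)$. Call $N\subset G$ {\em bad} if there is no $i$ such that $\Theta(u,g,t)\to G_i$ as $u\to e$ and $g\in N$. There are only countably many sets $V_\delta\cap G_q$ with rational $\delta$. List the bad ones as $N_0,N_1,\dots$. For each $i$ choose a uniform neighborhood $O_i$ of $G_i$ which contains no set $\Theta(U\times N_i\times\II)$ with $U$ a neighborhood of $e$.

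By (G3), $O=\bigcap_iO_i$ is a neighborhood of $e$. Since $\Theta(e,e,t)=e$, there is a rational $\delta$ with $\Theta(V_\delta\times V_\delta\times\II)\subset O$. Then no set $V_\delta\cap G_q$ is bad. Take a small $W$ with $W^2\subset V_\delta$. If $y=au$ with $a\in G_q$ and $u\to e$, then eventually $a^{-1}x\in V_\delta\cap G_q$, and $\mu(y,x,t)=a\,\Theta(u,a^{-1}x,t)$.
\end{proof}

A map is {\em locally precompact} if each point has a neighborhood whose image lies in a compact set. In the next proof, extensions defined near the different strata are glued by nested contractions, as in Haver's theorem \cite{Hav}.

\begin{proposition}\label{p:ane}
The group $G$ is a tame ANE. Moreover, the extension of a tame map $f:C\to G$ from a closed set $C\subset Z$ can be chosen locally precompact off $C$.
\end{proposition}

\begin{proof}
Put $C_n=f^{-1}(G_n)$, $C_{-1}=\emptyset$ and $S_n=C_n\setminus C_{n-1}$. Choose $\lambda:Z\to\II$ with $\lambda^{-1}(0)=C$. Embed $(\hat G,d)$ isometrically in a Banach space and extend $f$ to a map $b$ from $Z$ into that space. By Lemma~\ref{l:tietze}, extend $\phi\circ f$ to a tame map $\beta:Z\to\IR^\infty$ with $\beta_j\ge0$.

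Extend $f|C_n$ to a map $r_n$ from an open neighborhood of $C_n$ into $G_n$ which is locally precompact off $C$. For this, embed $G_n$ as a closed subset of a Banach space and extend into that space. Then approximate the extension on $Z\setminus C$, within $\lambda$, by means of a locally finite partition of unity, and retract to $G_n$.

Call a sequence of symmetric neighborhoods $U_n$, $n\ge n_0$, of $e$ {\em admissible} if $U_{n+1}^2\subset W$ and $U_{n+1}\,c(U_{n+1}^2\times\II)\subset U_n$. Every symmetric neighborhood is the first term of an admissible sequence. Fix an admissible sequence $(U_n)_{n\ge0}$. Choose positive numbers $\eta_n$, decreasing in $n$, and $\eta_{n,j}$ such that $g\in U_{n+1}$ whenever $|g|<2\eta_n$ and $\phi_j(g)<2\eta_{n,j}$ for all $j\ge n$. Let $N_n$ be the open set of points $z$ in the domain of $r_n$ such that
\begin{enumerate}
\item $\|r_n(z)-b(z)\|<\min\{\eta_n,\beta_0(z),\dots,\beta_{n-1}(z)\}$;
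\item $\phi_j(r_n(z))<2\beta_j(z)$ for $j<n$;
\item $\beta_j(z)<\eta_{n,j}$ for $j\ge n$, and $\lambda(z)<2^{-n}$.
\end{enumerate}
It contains $S_n$. For $n<m$ and $z\in N_n\cap N_m$, the element $g=r_n(z)^{-1}r_m(z)$ satisfies
\begin{equation}\label{e:g}
|g|<2\eta_n,\qquad|g|<2\beta_{n-1}(z)\ \ (n\ge1),\qquad\phi_j(g)\le2\beta_j(z)\ \ (j\ge n).
\end{equation}
In particular, $g\in U_{n+1}$.

Choose open sets $M_n\supset S_n$ with $\overline{M}_n\setminus C_{n-1}\subset N_n$, and let $N=\bigcup_nM_n$. The sets $N_n$ form a locally finite family off $C$. Hence the sets
$$N_n'=(N\cap N_n)\setminus\Big(C\cup\bigcup_{k>n}\overline M_k\Big)$$
form a locally finite open cover of $N\setminus C$. Take maps $\theta_n:N\setminus C\to\II$ supported in $N_n'$ such that the interiors of the sets $\theta_n^{-1}(1)$ cover $N\setminus C$.

For $z\in N\setminus C$ choose $m$ with $\theta_m(z)=1$, and put $y_m=r_m(z)$. For $n=m-1,\dots,0$ put $y_n=\mu(y_{n+1},r_n(z),\theta_n(z))$, or $y_n=y_{n+1}$ if $z\notin N'_n$. Downward induction gives the following statement for any admissible sequence $(U'_n)_{n\ge n_0}$:
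\begin{itemize}
\item[$(*)$] if $y_m^{-1}r_n(z)\in U'_{n+1}$ whenever $n_0\le n<m$ and $z\in N_n'$, then $y_m^{-1}y_n\in U'_n$ for $n_0\le n\le m$.
\end{itemize}
Applied to $(U_n)$, this shows that $y_{n+1}^{-1}r_n(z)\in W$ at each non-trivial step. So $y_n=r_n(z)$ if $\theta_n(z)=1$, and $\tilde f(z)=y_0$ does not depend on the choice of $m$. It follows that $\tilde f$ is continuous and locally precompact on $N\setminus C$. Put $\tilde f=f$ on $C$.

{\em Tameness.} Let $z\to Z_p$ in $N\setminus C$. Then $(\beta_j(z))_{j\ge q}\to0$ for some $q$ depending only on $p$, and $y_m\to G_q$ by (2). By (\ref{e:g}) and (G3), the hypothesis of $(*)$ eventually holds for any given admissible sequence with $n_0=q+1$. So along the part of the net where $m>q$ we have $y_m^{-1}y_{q+1}\to e$, and hence $y_{q+1}\to G_q$. Whether or not $m>q$, at most $q+1$ steps remain, and they involve only points $r_n(z)\in G_q$. Applying Lemma~\ref{l:mu} that many times, we get $\tilde f(z)\to G_{q''}$, where $q''$ depends only on $q$.

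{\em Continuity at $z_0\in S_k$.} Let $z\to z_0$ in $M_k\setminus C$. Then $z\notin N'_n$ for $n<k$, so $m\ge k$ and $\tilde f(z)=y_k$. We have $r_k(z)\to f(z_0)$ and $(\beta_j(z))_{j\ge k}\to0$. Where $m>k$, conditions (1) and (2) give $y_m\to f(z_0)$, and the preceding argument with $q=k$ gives $y_{k+1}\to f(z_0)$. Therefore $y_k\to f(z_0)$.
\end{proof}

\section{General position in groups}\label{s:gp}

We now assume in addition that $G_0$ is not locally compact and that no $G_j$ is open in $G_{j+1}$. By Theorem~\ref{t:DT}, $G_0$ is an $l_2$-manifold. The first lemma uses the method of \cite{DT}.

\begin{lemma}\label{l:ray}
For every $\eta>0$ there are $\delta>0$ and a map $\beta:[0,\infty)\to G_0$, with $\beta(0)=e$ and $|\beta|\le\eta$, having the following property. For every compact $K\subset\hat G$ we have $|\beta(s)x|\ge\delta$ for all $x\in K$ and all sufficiently large $s$.
\end{lemma}

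\begin{proof}
Distances in this proof refer to the right-invariant metric $|xy^{-1}|$. No neighborhood of $e$ in $G_0$ is totally bounded, since $G_0$ is Polish and not locally compact. So there is an $a$-separated sequence $(u_n)$, for some $a>0$, whose terms are joined to $e$ by paths in $G_0$ of norm at most $\eta/2$. Let $\beta'$ start at $e$, run along these paths, and equal $u_n$ on $[2n+1,2n+2]$.

In the same way, take an $a'$-separated sequence $(u'_k)$ with paths of norm at most $\min\{\eta/2,a/4\}$. Let $\beta''$ start at $e$, run along these paths, and equal $u'_{k(n)}$ on $J_n=[2n,2n+1]$, $n\ge1$. A compact set comes within $a'/3$ of only finitely many $u'_k$. So the indices $k(n)$ can be chosen inductively to make the sets $u'_{k(n)}\beta'(J_n)$ pairwise $a'/3$-separated.

Put $\beta=\beta''\beta'$. The sets $\beta([2n+1,2n+2])$ are pairwise $a/2$-separated. For $\delta=\min\{a,a'\}/9$, the compact set $K^{-1}$ comes within $\delta$ of only finitely many sets from these two families.
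\end{proof}

\begin{lemma}\label{l:ind}
Let $P$ be a Polish space, $\Sigma$ a $\sigma$-compact subgroup of $G$, and $\alpha:\II\to G_0$ an arc with $\alpha(0)=e$. There is a closed embedding $\theta:(0,1]\times P\to M=G_0\setminus\{e\}$ such that $\frac12|\alpha(r)|\le|\theta(r,p)|\le2|\alpha(r)|$ and the images of distinct points lie in distinct cosets $g\Sigma$.
\end{lemma}

\begin{proof}
The maps satisfying the two inequalities form a neighborhood of $(r,p)\mapsto\alpha(r)$ in the limitation topology. Let $\mathcal N$ be its interior. Fix a compact set $K\subset\Sigma\cap G_0$ and disjoint closed sets $A,B\subset(0,1]\times P$ on which $r$ is bounded away from $0$. Consider the maps $\theta\in\mathcal N$ with $\overline{\theta(A)}\cap\overline{\theta(B)}K=\emptyset$. Here the closures in $M$ and in $G_0$ coincide.

These maps form an open set, because the two closures have neighborhoods whose closures satisfy the same condition. They are also dense in $\mathcal N$. Indeed, by (H3) we may assume that $\overline{\theta(B)}$ is $\sigma$-compact. Then $M\cap\overline{\theta(B)}K$ is a strong $Z$-set in $M$. Push $\theta|A$ off a neighborhood of this set by a small homotopy, cut off so that $\theta|B$ does not change.

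Countably many triples $(A,B,K)$ suffice to separate all pairs of points and to exhaust $\Sigma\cap G_0$. The lemma now follows from (H3).
\end{proof}

\begin{proposition}\label{p:abs}
The group $G$ absorbs $F$.
\end{proposition}

\begin{proof}
Fix $l\ge1$. For $z=(x,u)\in Z=G\times F$ put $\sigma(z)=\min\{1,\phi_l(x)+\|u\|\}$, and let $Z'=\{\sigma>0\}$. The embedding $\e$ is obtained from $x$ by four successive moves.

{\em First move.} By Proposition~\ref{p:ane}, the identity map of $G=G\times\{0\}$ extends to a tame map $h$ on a neighborhood of $G\times\{0\}$ in $G\times\II$, which is locally precompact off $G\times\{0\}$. Choose a map $\tau\le\sigma$, positive on $Z'$, such that $h$ is defined on $\{x\}\times[0,\tau(z)]$ and maps this segment to a set of diameter at most $\sigma(z)$. Put $x'=h(x,\tau(z))$. The space $Z'$ is Lindel\"of. So a partition of unity gives a map $m:Z'\to[1,\infty)$ with $m\ge1/\sigma$, and compact sets $K_1\subset K_2\subset\dots\subset G$, such that $x'\in K_i$ whenever $m(z)\le i$.

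{\em Second move.} There is a path in $G_{j+1}$ which starts at $e$ and ends outside $G_j$. Translate its part after the last visit to $G_j$, and reparametrize. We get $\gamma_j:\II\to G_{j+1}$ with $|\gamma_j(t)|\le2^{-j}t$ and $\gamma_j(t)\notin G_j$ for $t>0$. Put
$$t_j=0\ \ (j<l),\qquad t_l=\sigma,\qquad t_{j+1}=\min\{1,\phi_j(x')+\phi_j(x)+\|u_j\|\}\ \ (j\ge l),$$
and $\gamma(t)=\gamma_0(t_0)\gamma_1(t_1)\cdots$. Then $t_j\le3\sigma$ and $|\gamma(t)|\le6\sigma$. Conjugation by the elements of a compact set is equicontinuous at $e$. So Lemma~\ref{l:gauge} shows that $x'\gamma(t)$ is a tame function of $z$, and that this remains true when $t$ is scaled by a factor in $\II$.

\begin{claim}\label{cl:push}
If $n\ge l$ and $x'\gamma(t)\to G_n$, then $(t_j)_{j\ge n}\to0$ in $\IR^\infty$.
\end{claim}

\begin{proof}
Given $\eta_j\in(0,1)$, decrease these numbers inductively so that the following holds with $\delta_j=\min\{\phi_j(\gamma_j(s)):s\ge\eta_j\}>0$. We have $\sum_{i>j}\eta_i\le\delta_j/4$, and $|g^{-1}vg|\le\delta_j/4$ whenever $|v|<\eta_{j+1}$ and $g\in\gamma_0(\II)\cdots\gamma_j(\II)$.

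Let $j\ge n$ be the largest index with $t_j\ge\eta_j$, if there is one. Then $\phi_j(x')\le t_{j+1}<\eta_{j+1}$, so $x'=av$ with $a\in G_j$ and $|v|<\eta_{j+1}$. For $g=\gamma_0(t_0)\cdots\gamma_j(t_j)$ we have $\phi_j(ag)\ge\delta_j$, and $x'\gamma(t)=ag\,(g^{-1}vg)\,\gamma_{j+1}(t_{j+1})\cdots$. Hence $\phi_j(x'\gamma(t))\ge\delta_j/2$, which eventually fails for all $j\ge n$.
\end{proof}

The remaining two moves are left multiplications by elements of $G_0$. They do not change the gauge.

{\em Third move.} For $p\ge1$ take $\beta_p$ and $\delta_p$ from Lemma~\ref{l:ray}, with $|\beta_p|\le\eta_p\le2^{-p}$ and $\eta_{p+1}\le\min\{\eta_p,\delta_p/2\}$. Choose a map $\pi:\hat G\times(0,1]\to[1,\infty)$ so large that $|g^{-1}wg|\le s$ whenever $|w|\le2\eta_{\lfloor\pi(g,s)\rfloor}$. On $Z'$ put
$$\lambda_p=\max\{0,\min\{1,2-2|\pi(x',\sigma)-p|\}\}.$$
At each point at most two consecutive $\lambda_p$ are non-zero, and one of them equals $1$.

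Let $(g_i)$ be dense in $\hat G$. Define $x_0=x'$ and $x_p=\beta_p(\lambda_ps_p(m))\,x_{p-1}$, where the maps $s_p:[1,\infty)\to[0,\infty)$ are chosen inductively. When $m$ is bounded, $x_{p-1}$ stays in a compact set. So by Lemma~\ref{l:ray} we can take $s_p$ so large that
\begin{equation}\label{e:far}
|x_pg_i^{-1}|\ge\delta_p\quad\text{whenever }\lambda_p=1\text{ and }i\le m.
\end{equation}
The sequence $x_p$ stabilizes at a point $wx'$, where $w:Z'\to G_0$ is a map and $d(wx',x')\le\sigma$. When $m$ is bounded, $wx'$ stays in a compact subset of $G$.

\begin{claim}\label{cl:prop}
If $m\to\infty$ and $\sigma\to\sigma_0>0$, then $wx'$ does not converge in $\hat G$.
\end{claim}

\begin{proof}
Suppose that $wx'\to g$. If $\pi(x',\sigma)\to\infty$ along a subnet, then $w\to e$ and $x'\to g$ along it, contrary to the continuity of $\pi$. So along a subnet $\lambda_p=1$ for a fixed $p$. Then $|wx'x_p^{-1}|\le\eta_{p+1}\le\delta_p/2$. By (\ref{e:far}), $|gg_i^{-1}|\ge\delta_p/2$ for all $i$, which is absurd.
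\end{proof}

{\em Fourth move.} Let $\Sigma$ be generated by the sets $K_i$ and the images of all $\beta_p$ and $\gamma_j$. Let $P=\hat G\times\hat F$, where $\hat F$ is the completion of $(F,\|\cdot\|)$, and take $\theta$ from Lemma~\ref{l:ind}. Let $c_0$ be a contraction of a neighborhood of $e$ in $G_0$ which fixes $e$, with $c_0(g,1)=g$. Choose a map $r:[1,\infty)\to(0,1]$, tending to $0$ at infinity, so small that
$$d\big(c_0(\theta(r(m),z),s)\,wx',\ wx'\big)\le1/m\le\sigma\quad\text{for all }z\in Z',\ s\in\II.$$
Define
$$\e(z)=\theta(r(m),z)\,w\,x'\,\gamma(t)\quad\text{for }z\in Z',\qquad\e(z)=x\quad\text{otherwise}.$$

Perform the four moves one after another, scaling $\tau$, then $t$, then the arguments of the $\beta_p$, and finally using $c_0$. This gives a tame homotopy from the projection to $\e$ which moves $x$ by at most $9\sigma$. So it is continuous also where $\sigma=0$, and (A1) holds. Claim~\ref{cl:push} gives (A2). It also shows that $\e(z)\to G_n$ implies $z\to Z_n$ for $n\ge l$, and that $\e(Z')\cap G_l=\emptyset$. Since $wx'\gamma(t)\in\Sigma$, Lemma~\ref{l:ind} shows that $\e$ is injective on $Z'$. Hence $\e$ is injective.

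It remains to find a convergent subnet of any net $z$ with $\e(z)\to g\in G_n$, $n\ge l$. By Claim~\ref{cl:push} we may assume that $t\to t^0$ in $\IR^\infty$, and then $\sigma\to\sigma_0$ for some $\sigma_0$. If $\sigma_0=0$, then $z\to(g,0)$ by (G1). Let $\sigma_0>0$. Then $\theta(r(m),z)\,wx'\to g\gamma(t^0)^{-1}$. If $m\to\infty$ along a subnet, then $\theta(r(m),z)\to e$ along it, contrary to Claim~\ref{cl:prop}. So we may assume that $m$ and $wx'$ converge. Then $\theta(r(m),z)$ converges in $G_0\setminus\{e\}$, and therefore $z$ converges in $P$. As $z\to Z_n$, the limit lies in $Z_n$, and $z$ converges in $Z$ by (G1).
\end{proof}

\section{Proof of Theorem~\ref{t:main}}

The ``only if'' part is clear. A contractible group is locally contractible, as the construction of the map $c$ in Section~\ref{s:ext} shows. So assume that $G$ is locally contractible.

If $G_n$ is open in $G_{n+1}$ for almost all $n$, then $G$ is a Polish ANR-group and Theorem~\ref{t:DT} applies. Suppose that this is not the case.

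If all $G_n$ are locally compact, they are Lie groups and the tower is locally topologically complemented. By \cite[Theorem 1.4]{BMRSY}, $G$ is a Lindel\"of $\IR^\infty$-manifold. Such a manifold is homeomorphic to an open subset of $\IR^\infty$, and to $\IR^\infty$ itself if it is contractible; see \cite{Hei} and \cite{Sak84}.

In the remaining case, pass to a subtower in which $G_0$ is not locally compact and no $G_j$ is open in $G_{j+1}$. The group $G$ carries the strong topology with respect to this subtower as well. By Lemma~\ref{l:gauge} and Propositions~\ref{p:ane} and \ref{p:abs}, $G$ is a tame ANE of type $F=\bigoplus_{j\in\w}l_2$ which absorbs $F$. By Theorem~\ref{t:stab}, $G$ is homeomorphic to $G\times F$. By Proposition~\ref{p:factor}, this product is homeomorphic to an open subset of $F$, and $F$ is homeomorphic to $l_2\times\IR^\infty$ by \cite{Man}. If $G$ is contractible, then it is homeomorphic to $l_2\times\IR^\infty$ by \cite{MS}.\qed

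\section{Proof of Theorem~\ref{t:ex}}

The idea is that a sphere of very high dimension is the image of an arc. A bounded number of sums and contractions, starting from an arc, produces only sets of low dimension, and these can be contracted without killing the sphere.

\begin{lemma}\label{l:piece}
For every $N\in\w$ there are a separable Hilbert space $E=H\oplus Q$, with projection $q:E\to Q$, and a base $(V_j)_{j\in\mathbb Z}$ of symmetric open neighborhoods of $0$ in $E$ such that
\begin{enumerate}
\item $V_j+V_j+V_j\subset V_{j+1}$ for all $j$, and $V_j=E$ for $j>N$;
\item $V_j$ is contractible in $V_{j+1}$, and $V_j\cap H$ is contractible in $V_{j+1}\cap H$;
\item $q(V_0)$ contains a sphere $S$ which is not contractible in $q(V_N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $d_0=1$ and $d_{j+1}=3^jd_j+1$, and fix $m>d_N$. Every metrizable compactum embeds in $l_2$ as a linearly independent set. So $Q=l_2$ contains an $m$-sphere $S\ni0$ with $S\setminus\{0\}$ linearly independent. Let $A_k$ be the compact set of sums of $k$ elements of $\pm S$. The topological direct limit $A$ of the sets $A_k$ is the free abelian topological group on $S$. By the Dold--Thom theorem (see \cite{DoT}, \cite{McC}), $A$ is a CW-complex of type $K(\mathbb Z,m)$ in which $S$ is not contractible. This has two consequences. First, a map from a compactum of dimension less than $m$ into $A_k$ is null-homotopic in some $A_{k'}$. Second, the inclusion $A_k\to A$ extends to a neighborhood of $A_k$ in $Q$, so $S$ is not contractible in that neighborhood.

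Let $H$ be a Hilbert sum of infinitely many copies of $l_2$. Below, $\iota$ denotes an embedding of the relevant compactum onto a linearly independent subset of a summand of $H$ which has not been used before. We construct compact symmetric sets $C_j\ni0$ and $\sigma$-compact linearly independent sets $X_j$ in $E$, $0\le j\le N$, with these properties: $\dim X_j\le d_j$; each element of $C_j$ is a sum of at most $3^j$ elements of $\pm X_j$; and $q(C_j)$ lies in some $A_k$.

These properties imply $\dim C_j\le3^jd_j$. Indeed, by linear independence, $C_j$ is covered by countably many compacta, each homeomorphic to a product of at most $3^j$ compact subsets of $X_j$.

Let $\gamma:\II\to S$ be a surjective map with $\gamma(0)=0$. Put $X_0=\{t\iota(t)+\gamma(t):0<t\le1\}$ and $C_0=\{0\}\cup\pm X_0$. Suppose that $C_j$ has been constructed and $j<N$. Since $\dim C_j<m$, there is a homotopy $\lambda$ from $q|C_j$ to $0$ in some $A_k$. Contract $C_j$ and $C_j\cap H$, respectively, by
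\begin{align*}
\Lambda(x,t)&=(1-t)(x-q(x))+t(1-t)\iota(x,t)+\lambda(x,t),\\
\Lambda'(x,t)&=(1-t)x+t(1-t)\iota'(x,t)\in H,
\end{align*}
where $\iota$ and $\iota'$ use two new summands. Let $X_{j+1}$ consist of $X_j$ and the values of $\Lambda$ and $\Lambda'$ with $0<t<1$. Let $C_{j+1}$ be the union of $C_j+C_j+C_j$ and the images of $\pm\Lambda$ and $\pm\Lambda'$. These sets have the required properties.

Let $B(\rho)$ be the open ball of radius $\rho$ about $0$ in $E$. Put $V_j=C_j+B(\rho_j)$ for $0\le j\le N$, and $V_j=B(3^j\rho_0)$ for $j<0$. Choose $\rho_N$ so small that $S$ is not contractible in $q(V_N)$. Then choose $\rho_j\le\rho_{j+1}/3$ for $j=N-1,\dots,0$, so small that $\Lambda$ and $\Lambda'$ extend to the contractions required in (2). This is possible by the Dugundji theorem and compactness. For the other values of $j$, linear contractions give (2).
\end{proof}

Denote by $E_N$, $H_N$ and $S_N$ the objects given by Lemma~\ref{l:piece}. The metrization lemma \cite[8.1.10]{En} gives a compatible invariant metric $|x-y|\le1$ on $E_N$ with
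$$\{|x|<2^{-i}\}\subset V_{N+1-i}\subset\{|x|\le2^{-i}\}\qquad(i\ge1).$$
Let $\Gamma=\{(x_N)\in\prod_NE_N:|x_N|\to0\}$, with the supremum metric, and let $\Delta=\Gamma\cap\prod_NH_N$. These are abelian Polish groups, and neither is locally compact.

\begin{claim}
The groups $\Gamma$ and $\Delta$ are absolute retracts.
\end{claim}

\begin{proof}
We treat $\Gamma$; the proof for $\Delta$ is the same. Take the contractions from (2), subtract the track of $0$, and cut off the time. For each $i\ge1$ this gives a homotopy $k^i$ of $E_N$ which starts at the identity, fixes $0$ and all points with $|x|>2^{-i}$, moves points by at most $3\cdot2^{-i}$, and ends by sending $\{|x|<2^{-i-2}\}$ to $0$.

Run $\dots,k^{30},k^{20},k^{10}$ in this order, followed by the linear contraction. If $i$ is a positive multiple of $10$ and $|x|<2^{-i-3}$, then $x$ reaches $0$ by the end of $k^i$, and its norm never exceeds $4\cdot2^{-i}$. Reversing the time, we obtain a homotopy $c^N$ of $E_N$ with $c^N(x,0)=0$, $c^N(x,1)=x$ and $|c^N(x,t)|\le2^{15}|x|$.

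Let $f=(f_N)$ be a map into $\Gamma$ from a closed subset $C$ of a metric space $Z$. Extend each $f_N$ to a map $g_N:Z\to E_N$. Let $\chi_N:Z\to\II$ equal $1$ on $C$ and be supported in the open set of those $z$ for which some $a\in C$ satisfies $d(z,a)<2^{-N}$ and $|g_N(z)|<|f_N(a)|+2^{-N}$. Then $\big(c^N(g_N(z),\chi_N(z))\big)_{N\in\w}$ extends $f$. Off $C$, locally only finitely many of its coordinates are non-zero. Near a point of $C$, its tails are uniformly small. So the extension is continuous.
\end{proof}

By Theorem~\ref{t:DT}, both groups are homeomorphic to $l_2$. Let $O=\{x\in\Gamma:\operatorname{dist}(x,\Delta)<1/2\}$. The sphere $S_N\subset E_N\subset\Gamma$ lies within distance $2^{-N-1}$ of $\Delta$. The homomorphism $x\mapsto q(x_N)$ vanishes on $\Delta$, is the identity on $S_N$, and maps $O$ into $q(V_N)$. By Lemma~\ref{l:piece}(3), $S_N$ is not contractible in $O$, and its image in $\Gamma/\Delta$ is not contractible in the image of $O$. This proves statement (1) of Theorem~\ref{t:ex}.

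For statement (2), let
$$G=\{(x_n)\in\Gamma^\w:x_n\in\Delta\text{ for almost all }n\},$$
topologized as a subgroup of $\Gamma^\w\times\cbox_{n\in\w}(\Gamma/\Delta)$. The subgroups $G_n=\Gamma^n\times\Delta^{\w\setminus n}$ carry the product topology, so they are homeomorphic to $l_2$. Let $U_n\subset G_n$ be neighborhoods of $0$. Every $x$ in a small enough neighborhood of $0$ in $G$ can be written as $h+\sum_nv_n$, where $h\in U_0$, the element $v_n\in U_{n+1}$ is concentrated in the $n$th coordinate, and almost all $v_n$ are $0$. Thus $G$ carries the strong topology.

Every neighborhood of $0$ in $G$ contains some sphere $S_N$ placed in some coordinate $n$. This sphere is not contractible in the neighborhood $G\cap O^\w$. Hence $G$ is not locally contractible.\qed

\end{document}
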